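# Stable two-dimensional solitons held by an arbitrarily small region of spin-orbit coupling, and a first-order jump of their width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and variational work has indicated that spin-orbit (SO) coupling confined to a Gaussian spot of radius $L$ supports two-dimensional (2D) semi-vortex (SV) and mixed-mode (MM) solitons only above a minimum size $L_{\rm cr}>0$. We prove that the minimum size is zero. Stable ground states exist for every $L>0$ and every norm $N$ below the collapse threshold $N_*$. At small $L$ they are exactly SVs or MMs, and their width is of order $L\exp[4/(\lambda_0L)^2]$, where $\lambda_0$ is the coupling strength. The prefactor of the linear binding energy is found in closed form. We also prove that there is a critical size of a different kind. Near the collapse threshold, and for a wide range of cross-attraction strengths, the ground state undergoes a first-order transition at $L_c\propto\sqrt{1-N/N_*}$. At this point a soliton of width $\sim L$ coexists with an exponentially wider one.

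## I. Introduction

Cubic self-attraction alone cannot hold a stable soliton in a 2D Bose-Einstein condensate, because a perturbed Townes soliton may spread or collapse. Sakaguchi, Li and Malomed [1] found that uniform Rashba SO coupling removes this obstacle in a binary condensate and produces stable SVs and MMs. For uniform coupling, Inui [2] recently proved the existence of SVs and of a stable set of ground states. That work leaves open whether the ground states are SVs or MMs.

Laser-induced SO coupling can be restricted to a finite region. After a one-dimensional study [3], Li *et al.* [4] treated a 2D Gaussian spot of radius $L$. Their main result is a critical size below which solitons do not exist, for instance $L_{\rm cr}\approx0.4$ at $N=5$ and $\lambda_0=1$. Later papers addressed repulsive condensates [5], transport by SO tweezers [6] and more general gauge fields [7]. Linear states bound by a Rashba spot had been predicted for electrons [8]. To our knowledge, the threshold of Ref. [4] has been neither proved nor corrected.

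A weak scalar well always binds in 2D [9], and a suitably scaled shrinking well becomes a point interaction [10]. Nonlinear ground states with a point interaction were studied in Refs. [11,12], and we use ideas from those papers. The SO term, however, is a sign-indefinite first-order operator, so these results do not apply to it directly. Concentration on the Townes profile near collapse is known for trapped condensates [13], and delocalizing transitions are known in optical lattices [14].

We show that $L_{\rm cr}=0$, identify the ground states at small $L$, and prove that a first-order transition occurs near the collapse threshold. All results are analytical. Section II sets up the model, and Sec. III solves the linear problem. Section IV treats the solitons, the transition and stability. Section V concludes.

## II. The model

The Gross-Pitaevskii system of Ref. [4] for $\phi=(\phi_+,\phi_-)$ is

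$$
i\partial_t\phi=\tfrac12h\phi-\mathcal N(\phi),\qquad h=-\Delta+\lambda D+D\lambda,\qquad D=\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix}.\tag{1}
$$

Here $\lambda=\lambda_0e^{-r^2/L^2}$ with $\lambda_0>0$, and $\mathcal N(\phi)_\pm=(|\phi_\pm|^2+\gamma|\phi_\mp|^2)\phi_\pm$ with $\gamma\ge0$. The operator $D$ is symmetric, and $D^2=-\Delta$.

We write $\langle u,v\rangle={\rm Re}\int u^\dagger v$, with $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. The conserved quantities are $N=\|u\|^2$ and $E=(q-P)/2$, where

$$
q[u]=\|\nabla u\|^2+2\langle\lambda u,Du\rangle,\qquad P[u]=\int\left(|u_+|^4+|u_-|^4+2\gamma|u_+|^2|u_-|^2\right).\tag{2}
$$

Stationary states $\phi=e^{-i\mu t}u$ solve $hu-2\mathcal N(u)=2\mu u$, so that $2\mu N=2E-P$. A *ground state* minimizes $E$ in $H^1$ at fixed $N$.

**Scaling.** Only the product $\varepsilon=\lambda_0L$ matters, and we set $L=1$ in the proofs. Taking $\rho$ as the unit of length means replacing $u(\mathbf r)$ by $\rho u(\rho\mathbf r)$. This preserves $N$, multiplies $q,P,\mu$ by $\rho^2$, and changes the coupling to

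$$
\lambda=\varepsilon\Lambda_\rho,\qquad\Lambda_\rho=\rho\,e^{-\rho^2r^2},\qquad\|\Lambda_\rho\|^2=\pi/2 .
$$

**Symmetries.** Both $N$ and $E$ are invariant under constant phase shifts and under

$$
\mathsf R_\alpha u=(u_+,e^{-i\alpha}u_-)(r,\theta+\alpha),\quad\mathsf Ku=\bar u(x,-y),\quad\mathsf Mu=(u_-,u_+)(-x,y),\quad\mathsf Tu=(-\bar u_-,\bar u_+).
$$

The maps $u\mapsto z_1u+z_2\mathsf Tu$ with $|z_1|^2+|z_2|^2=1$ commute with $D$ and preserve $|u|$ pointwise. They therefore preserve $q$, and at $\gamma=1$ they also preserve $E$ (cf. Ref. [2] for uniform coupling). Let $\mathcal G$ be the group generated by the listed symmetries of $E$.

A state is of *SV type* if it is fixed by all $\mathsf R_\alpha$ and by $\mathsf K$. This means $u=(f(r),e^{i\theta}g(r))$ with real $f,g$. It is of *MM type* if it is fixed by $\mathsf M$ and $\mathsf K$, which are the symmetries of the MM ansatz of Refs. [1,4]. If $u$ is of SV type, then $u+\mathsf Tu$ is of MM type.

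**The Townes profile.** Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$. Put $Q_0=Q(0)\approx2.206$, $N_T=\|Q\|^2/2\approx5.85$, and

$$
\nu=\max\{1,(1+\gamma)/2\},\qquad N_*=N_T/\nu,\qquad\delta=1-N/N_* .
$$

The sharp Gagliardo-Nirenberg inequality [15], applied to $|u|$, gives

$$
P[u]\le\nu\|u\|_4^4\le N_*^{-1}\|u\|^2\|\nabla u\|^2.\tag{3}
$$

The first inequality is saturated when $u/|u|$ lies in a set $\mathcal S$ of unit spinors. These have one vanishing component if $\gamma<1$, are arbitrary if $\gamma=1$, and have components of equal modulus if $\gamma>1$. By acting on radial functions times constant spinors, $\mathcal G$ acts transitively on $\mathcal S$.

We fix $\chi\in\mathcal S$ as follows. For $\gamma\le1$ we take $\chi=(1,0)$ and $\chi^\perp=(0,1)$. For $\gamma>1$ we take $\chi=(1,1)/\sqrt2$ and $\chi^\perp=(1,-1)/\sqrt2$. Up to amplitude, dilation, translation and $\mathcal G$, the only optimizer of (3) is [15]

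$$
U=Q\chi/\sqrt{2\nu},\qquad\|U\|^2=\|\nabla U\|^2=P[U]=N_* .
$$

We define the *width* of a state by

$$
\ell[u]=\|u\|^2/\sqrt{N_*P[u]},\tag{4}
$$

so that $Q(\mathbf r/\ell)\chi$ has width $\ell$.

For real $z$, the derivative of the nonlinearity is $\mathcal N'(z\chi)=\nu z^2\Theta$, where $\Theta$ is a symmetric matrix on $\mathbb C^2=\mathbb R^4$. Its eigenvalues are:

| | $\chi$ | $i\chi$ | $\chi^\perp$ | $i\chi^\perp$ |
|---|---|---|---|---|
| $\gamma\le1$ | 3 | 1 | $\gamma$ | $\gamma$ |
| $\gamma>1$ | 3 | 1 | $(3-\gamma)/(1+\gamma)$ | 1 |

Thus $\Theta=3$ along $\chi$, $\Theta=1$ on the tangent space of $\mathcal S$ at $\chi$, and $\Theta<1$ in the remaining directions.

**Circular means.** Let $[v]_r$ be the mean of $v$ over the circle of radius $r$ about the center of the spot. Then

$$
|[v]_r-[v]_{r'}|^2\le\frac{|\ln(r/r')|}{2\pi}\|\nabla v\|^2,\qquad|[v]_1|\le C\|v\|_{H^1},\qquad\|\Lambda_\rho(v-[v]_{1/\rho})\|\le C\|\nabla v\|.\tag{5}
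$$

The first bound is the Cauchy-Schwarz inequality, and the second is the trace inequality. The third is scale invariant and follows from the first together with $\|(v-[v]_r)/r\|\le\|\nabla v\|$. Combined, they give

$$
\|\Lambda_\rho v\|\le C\sqrt{\ln(2+\rho)}\,\|v\|_{H^1}.\tag{6}
$$

## III. The semi-vortex of the linear system

**Lemma 1.** *For every $\varepsilon>0$ there are states of SV type and of MM type with $q<0$.*

*Proof.* Fix a nonzero $g\ge0$ in $C_c^\infty(0,\infty)$. Let $f$ equal $1$ for $r\le R$, equal $2-\ln r/\ln R$ for $R\le r\le R^2$, and vanish beyond. For large $R$, the state $u=(f,-te^{i\theta}g)$ has

$$
q[u]=\frac{2\pi}{\ln R}+t^2\|\nabla(e^{i\theta}g)\|^2+4\pi t\int_0^\infty\lambda'g\,r\,dr .
$$

Since $\lambda'<0$, this is negative if we first take $t>0$ small and then $R$ large. Finally, $q[u+\mathsf Tu]=2q[u]$. ∎

In this trial state the vortex component stays near the spot, while the other component spreads far outside it. The variational ansatz of Ref. [4] gives both components a common width, so it misses such states.

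**Theorem 1.** *For small $\varepsilon$, the negative spectrum of $h$ is one double eigenvalue $-\kappa^2$. It has orthonormal eigenfunctions $\psi$ and $\mathsf T\psi$, with $\psi$ of SV type. With $\gamma_E$ denoting Euler's constant,*

$$
\kappa L=\frac{729}{128}\,e^{-\gamma_E/2}\,e^{-4/\varepsilon^2}\left[1+O(\varepsilon^2)\right].\tag{7}
$$

*Let $k=K_0(r)/\sqrt\pi$, where $K_0$ is the Macdonald function. With $1/\kappa$ as the unit of length,*

$$
\|\psi-(k,0)\|_p\le C\varepsilon^{-4}(\kappa L)^{2/p},\qquad p=2,4.\tag{8}
$$

*Proof. Counting the eigenvalues.* The SO term is a relatively compact perturbation of $-\Delta$, so the essential spectrum is $[0,\infty)$. By (5),

$$
q[v]=(1+O(\varepsilon))\|\nabla v\|^2\quad\text{if }[v]_1=0.\tag{9}
$$

This condition has codimension two, so there are at most two negative eigenvalues. Lemma 1 provides an eigenfunction $\psi$ of SV type, and $\mathsf T\psi$ is a second one.

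*The zero-energy solution.* Let $Z=(f,e^{i\theta}g)$, $X=f'-\lambda g$ and $Y=g'+g/r+\lambda f$. The equation $hZ=0$ reads

$$
(rX)'=r\lambda(Y-\lambda f),\qquad Y'=-\lambda f' .
$$

Given $f'$, define successively

$$
f=1+\int_0^rf',\quad Y=\int_r^\infty\lambda f',\quad g=\frac1r\int_0^r(Y-\lambda f)\,\tilde r\,d\tilde r,\quad X=\frac1r\int_0^r\lambda(Y-\lambda f)\,\tilde r\,d\tilde r .
$$

The remaining condition $f'=X+\lambda g$ is an affine fixed-point equation for $f'$. Its linear part is $O(\varepsilon^2)$ in the norm $\sup(r+1/r)|f'|$. It therefore has a solution, and in this norm

$$
f'=-\varepsilon^2\,\frac{1-S}{4r}+O(\varepsilon^4),\qquad S=3e^{-2r^2}-2e^{-r^2}.
$$

The resulting $Z$ is Lipschitz at the origin, so it solves $hZ=0$ in the whole plane. The integrals above converge at a Gaussian rate. Hence, for $r\ge1/2$,

$$
Z=Z_\infty+O(e^{-r^2/2}),\qquad Z_\infty=(a-b\ln r,\ d\,e^{i\theta}/r),\qquad d=O(\varepsilon).
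$$

Exchanging the order of integration in $b=-\lim rX$ gives the exact formula $b=\frac{\varepsilon^2}{4}\left(1+\int_0^\infty Sf'dr\right)$.

We now use two standard integrals:

- $\int_0^\infty\sum_jc_je^{-jt}\,dt/t=-\sum_jc_j\ln j$, if $\sum_jc_j=0$;
- $\int_0^T(1-e^{-jt})\,dt/t=\ln(jT)+\gamma_E+o(1)$, as $T\to\infty$.

With $t=r^2$ we have $1-S=3(1-e^{-2t})-2(1-e^{-t})$ and $S(1-S)=-2e^{-t}-e^{-2t}+12e^{-3t}-9e^{-4t}$. Therefore

$$
a=1-\frac{\varepsilon^2}{8}(\gamma_E+3\ln2)+O(\varepsilon^4),\qquad b=\frac{\varepsilon^2}{4}\left[1+\frac{\varepsilon^2}{8}(12\ln3-19\ln2)+O(\varepsilon^4)\right].
$$

It follows that $\kappa_0=2\exp(-\gamma_E-a/b)$ equals the right-hand side of (7).

*Matching.* Put $W=\left(bK_0(\kappa_0r),\ d\kappa_0K_1(\kappa_0r)e^{i\theta}\right)-Z_\infty$. The choice of $\kappa_0$ cancels the leading small-argument terms of the Bessel functions. Since $|\ln\kappa_0|=O(\varepsilon^{-2})$, we get $|W|+|\nabla W|\le C\varepsilon^{-2}\kappa_0^2r^2$ for $r\ge1/2$.

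Let $\zeta$ be a smooth radial cutoff, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. The function $\tilde\psi=Z+\zeta W$ satisfies

$$
(h+\kappa_0^2)\tilde\psi=\kappa_0^2(Z-\zeta Z_\infty)-[\Delta,\zeta]W+(\lambda D+D\lambda)\zeta W .
$$

The right-hand side is $O(\varepsilon^{-2}\kappa_0^2)$ in $L^2$. Moreover, $\tilde\psi-(bK_0(\kappa_0r),0)$ is $O(1)$ in $L^2\cap L^4$, so $\|\tilde\psi\|=\sqrt\pi\,b/\kappa_0+O(1)$. The spectral theorem gives $|\kappa^2-\kappa_0^2|\le C\varepsilon^{-4}\kappa_0^3$, which proves (7).

In the SV sector, $h\ge0$ on the orthogonal complement of $\psi$. The part of $\tilde\psi$ in that complement is therefore $O(\varepsilon^{-2})$ in the graph norm of $h$, and hence in $H^2\subset L^2\cap L^4$. Normalizing and rescaling gives (8). ∎

## IV. Results for the nonlinear system

### A. Stationary semi-vortices and mixed modes

**Theorem 2.** *Let $L>0$, $\gamma\ge0$ and $0<N<N_*$. Every minimizing sequence of $E$ at norm $N$ has a subsequence that converges in $H^1$ to a ground state, and $E<0$. The same holds within the SV class and within the MM class. In particular, stationary SVs and MMs with $\mu<0$ exist for every $L>0$.*

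*Proof.* By Lemma 1 the infimum $E_{\min}$ is negative in all three problems. By (3), $2E\ge\delta\|\nabla u\|^2-2\varepsilon\sqrt N\|\nabla u\|$, so a minimizing sequence $u_n$ is bounded in $H^1$.

Pass to a subsequence with $u_n=u+w_n$, where $w_n\to0$ weakly and almost everywhere. Since $\lambda$ vanishes at infinity, $\lambda w_n\to0$ in $L^2$. The Brezis-Lieb lemma [16] and (3) give

$$
2E[u_n]=2E[u]+\|\nabla w_n\|^2-P[w_n]+o(1)\ge2E[u]+\delta\|\nabla w_n\|^2+o(1).
$$

Thus $E[u]\le E_{\min}<0$, and $u\ne0$. If $t^2=N/\|u\|^2$ exceeded $1$, we would have $E[tu]\le t^2E[u]<E_{\min}$, which is impossible. Hence $\|u\|^2=N$ and $w_n\to0$ in $H^1$.

The SV and MM classes are fixed spaces of groups of linear isometries that preserve $E$ and $N$. Their minimizers therefore solve the full stationary equation. Finally, $2\mu N=2E-P<0$. ∎

For $N>N_*$, compressing a multiple of $U$ sends $E$ to $-\infty$, so no ground state exists.

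To describe small $L$, we introduce the energy space of a point interaction [10,11]:

$$
\mathcal H=\{u=k\mathbf c+v:\ \mathbf c\in\mathbb C^2,\ v\in H^1\},\qquad q_*[u]=\|v\|_{H^1}^2 .
$$

The decomposition is unique because $k\notin H^1$. Let $j$ be the infimum of $J=q_*-P$ over $u\in\mathcal H$ with $\|u\|^2=N$. Taking $v=0$ shows that $j<0$.

For $\xi>1$ put $k_\xi=k(\xi r)$, and write $u=k_\xi\mathbf c+v_\xi$ with $v_\xi\in H^1$. Then

$$
q_*[u]+(\xi^2-1)\|u\|^2=\|\nabla v_\xi\|^2+\xi^2\|v_\xi\|^2+2|\mathbf c|^2\ln\xi.\tag{10}
$$

This standard identity follows from $(\xi^2-\Delta)(k-k_\xi)=(\xi^2-1)k$ and $(\xi^2-1)\int kk_\xi=2\ln\xi$.

**Theorem 3.** *Fix $\gamma\ge0$ and $0<N<N_*$. For all sufficiently small $\varepsilon$, every ground state is, up to a symmetry in $\mathcal G$, an SV if $\gamma\le1$ and an MM if $\gamma\ge1$. As $\varepsilon\to0$, one has $2E/\kappa^2\to j-N$, while $\kappa\ell$ and $-\mu/\kappa^2$ stay between positive constants.*

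*Proof.* It suffices to prove the assertions for a subsequence of any sequence of ground states $u_n$ with $\varepsilon_n\to0$. Take $1/\kappa$ as the unit of length, and let $\Psi$ be the matrix with columns $\psi$ and $\mathsf T\psi$.

Since $q<0$ on the span of these columns, (9) shows that $[\Psi]_\kappa$ is invertible. Every $u\in H^1$ can therefore be written uniquely as $u=\Psi\mathbf c+v$ with $[v]_\kappa=0$. We set $u^\circ=k\mathbf c+v$. From $(h+1)\Psi=0$, (8) and (9),

$$
q[u]+\|u\|^2=(1+O(\varepsilon))\,q_*[u^\circ],\qquad\|u-u^\circ\|_p\le C|\mathbf c|\,\varepsilon^{-4}\kappa^{2/p}\quad(p=2,4).\tag{11}
$$

Any $v\in C_c^\infty(\mathbb R^2\setminus\{0\})$ satisfies $[v]_\kappa=0$ for small $\varepsilon$, and such functions are dense in $H^1$. We use the corresponding $\Psi\mathbf c+v$ as trial and test functions.

*Step 1: a uniform bound.* Suppose that $B=\|v_n\|_{H^1}\to\infty$. Since $E<0$,

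$$
P[u_n]\ge q[u_n]=(1+o(1))B^2.\tag{12}
$$

If $B\kappa\ge\varepsilon^9$, change the unit of length to $1/(B\kappa)\le\varepsilon^{-9}$. Then $q[u_n]\to1$, and (6) shows that the SO term is $o(1)\|u_n\|_{H^1}^2$. Thus $\|\nabla u_n\|\to1$, and (3) gives $P\le N/N_*+o(1)$. This contradicts (12).

If $B\kappa<\varepsilon^9$, use $|\mathbf c_n|\le B+\sqrt N$ in (11). It shows that $u_n-u_n^\circ$ is $o(1)$ in $L^2$ and $o(B^{1/2})$ in $L^4$. Apply (10) to $u_n^\circ$ with $\xi=B(\ln B)^{-1/4}$. This gives $\|\nabla v_\xi\|^2\le(1+o(1))B^2$ and $|\mathbf c_n|=o(\xi)$. Hence $k_\xi\mathbf c_n$ is also $o(1)$ in $L^2$ and $o(B^{1/2})$ in $L^4$. Applying (3) to $v_\xi$ yields $P[u_n]\le(N/N_*+o(1))B^2$, again contradicting (12).

*Step 2: convergence.* We may now assume that $\mathbf c_n\to\mathbf c$ and $v_n\rightharpoonup v$. Put $u_*=k\mathbf c+v$. The trial functions give $\limsup(2E[u_n]+N)\le j$. The splitting used in Theorem 2, together with (11), then gives

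$$
J[u_*]+\delta\limsup\|v_n-v\|_{H^1}^2\le j<0 .
$$

Rescaling the amplitude, as before, shows that $\|u_*\|^2=N$, $J[u_*]=j$ and $v_n\to v$ in $H^1$. Therefore $u_n\to u_*$ in $L^2\cap L^4$, and

$$
\omega_n=-2\mu_n\to\omega=1+(P[u_*]-j)/N>1 .
$$

This proves the assertions about $E$, $\ell$ and $\mu$.

*Step 3: the limit profile.* We adapt the rearrangement argument of Ref. [11] to spinors. Let $A[w]=q_*[w]+(\omega-1)\|w\|^2$. If $\|w\|^2=N$, then $A[w]\ge P[w]+P[u_*]$. By homogeneity,

$$
A[w]\ge2\sqrt{P[w]P[u_*]}\qquad\text{for all }w\in\mathcal H,\tag{13}
$$

with equality at $u_*$. We call a nonzero $w$ *extremal* if equality holds.

Write an extremal as $k_\xi\mathbf c+v_\xi$ with $\xi=\sqrt\omega$. Replace it by $(k_\xi|\mathbf c|+|v_\xi|^\star)\chi$, where $\star$ denotes symmetric decreasing rearrangement. By (10), $A$ does not increase. The functional $P$ does not decrease, by the triangle inequality and the Hardy-Littlewood inequality applied to each term of the fourth power. The new state is therefore extremal, and all these inequalities are equalities.

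If $\mathbf c=0$, adding $tk_\xi\chi$ to the new state would raise $P$ at order $t$ and $A$ only at order $t^2$, violating (13). Hence $\mathbf c\neq0$. The equality cases now give $v_\xi=|v_\xi|\,\mathbf c/|\mathbf c|$ and $\mathbf c/|\mathbf c|\in\mathcal S$. They also give $|v_\xi|=|v_\xi|^\star$, because $k_\xi$ is strictly decreasing [17, Theorem 3.4].

Thus every extremal is a positive function times a constant spinor in $\mathcal S$. After applying a symmetry, $u_*=\Phi(r)\chi$. Its Euler-Lagrange equation and the form just found give

$$
-\Delta\Phi+\omega\Phi=2\nu\Phi^3,\qquad-\Phi'\ge-|\mathbf c|\,k_\xi'>0\qquad(r>0).\tag{14}
$$

In particular, $\Phi'\notin L^2(\mathbb R^2)$.

*Step 4: the kernel of the limit Hessian.* In the eigenbasis of $\Theta$, the form $A[w]-2\nu\langle\Phi^2\Theta w,w\rangle$ splits into real scalar forms

$$
A_t[z]=A[z]-2\nu t\int\Phi^2z^2,
$$

where $t$ runs over the eigenvalues of $\Theta$. By (13) and the Cauchy-Schwarz inequality,

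$$
A[z]\ge2\nu\|z\|_4^2\|\Phi\|_4^2\ge2\nu\int\Phi^2z^2 .
$$

Equality requires $z^2\propto\Phi^2$ and, by Step 3, that $z$ have one sign. So $A_1\ge0$ with kernel $\mathbb R\Phi$, and $A_t$ has no kernel for $t<1$.

Null vectors of $A_3$ are radial. To see this, let $z_m(r)$ be an angular harmonic of order $m\ge1$ of a null vector. This harmonic lies in $H^1$, and $A_3$ vanishes on it. Differentiating (14) shows that $\Phi'$ solves the corresponding radial equation with $m=1$. For $z_m\in C_c^\infty(0,\infty)$, integration by parts then shows that $A_3$ is a positive multiple of

$$
\int_0^\infty\left[\Phi'^2\,\big((z_m/\Phi')'\big)^2+\frac{m^2-1}{r^2}z_m^2\right]r\,dr .
$$

By density and Fatou's lemma, a null harmonic is a multiple of $\Phi'$. Since $\Phi'\notin L^2$, it vanishes.

The kernel of the Hessian is therefore contained in

$$
\mathcal Z=\{z(r)\chi+\Phi\,\mathbf t:\ z\in L^2\text{ real and radial},\ \mathbf t\text{ tangent to }\mathcal S\text{ at }\chi\}.
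$$

*Step 5: exact symmetry.* Apply an element of $\mathcal G$ to each $u_n$, so that $\langle u_n,\Phi\eta\rangle$ attains its maximum over $\eta\in\mathcal S$ at $\eta=\chi$. This does not increase $\|u_n-u_*\|$, so by Step 2 we still have $u_n\to u_*$ in $L^2\cap L^4$.

Let $\Sigma$ be $\mathsf R_\alpha$ or $\mathsf K$ if $\gamma\le1$, and $\mathsf M$ or $\mathsf K$ if $\gamma>1$. It may depend on $n$. Since $\Sigma$ fixes every $z(r)\chi$, the difference $\Sigma u_n-u_n$ is orthogonal to these functions. Both $u_n$ and $\Sigma u_n$ have the maximum property, so both are orthogonal to every $\Phi\mathbf t$. Thus $\Sigma u_n-u_n\perp\mathcal Z$.

Suppose that this difference is nonzero along a subsequence. Normalize it to $w_n$ with $q[w_n]+2\|w_n\|^2=1$. Subtracting the two stationary equations gives $(h+\omega_n)w_n=V_nw_n$, where the real $4\times4$ matrices $V_n$ converge to $2\nu\Phi^2\Theta$ in $L^2$.

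By (11), a subsequence of $w_n^\circ$ converges weakly in $\mathcal H$ to some $w$. Passing to the limit with our test functions shows that $w$ lies in the kernel of the Hessian. Since $w\perp\mathcal Z$, we get $w=0$. The functions $|w_n|^2$ then tend to zero weakly in $L^2$, so $\langle V_nw_n,w_n\rangle\to0$. On the other hand,

$$
\langle V_nw_n,w_n\rangle=q[w_n]+\omega_n\|w_n\|^2\ge\min\{1,\omega_n-1\},
$$

which is a contradiction.

Hence, for large $n$, $u_n$ is fixed by all the listed $\Sigma$. At $\gamma=1$ the symmetry $u\mapsto(u+\mathsf Tu)/\sqrt2$ turns the SV into an MM. ∎

### B. The first-order transition

We now let $N\to N_*$ and $\varepsilon\to0$ together, with the control parameter

$$
s=\frac{\delta}{\varepsilon^2}=\frac{1-N/N_*}{(\lambda_0L)^2}.
$$

Two constants govern this limit. The first is

$$
s_0=\frac{\pi|U(0)|^2}{2N_*}=\frac{\pi Q_0^2}{4N_T}\approx0.653 .
$$

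The second comes from a linear problem. Let $\mathcal L=-\Delta+1-Q^2\Theta$. For a spot centered at $\mathbf r_0$, put $\Lambda=\Lambda_\ell(|\mathbf r-\mathbf r_0|)$ and

$$
F(w)=\langle\Lambda U,Dw\rangle+\langle\Lambda w,DU\rangle .
$$

The coefficient matrices of $D$ are anti-Hermitian, so $F(z\chi)=0$ for real $z$. We call $w\in H^1$ *transverse* if ${\rm Re}\,\chi^\dagger w\equiv0$, and define

$$
G(\ell)=\frac1{N_*}\sup_{\mathbf r_0}\ \sup_{w\ \rm transverse}\left\{-2F(w)-\langle w,\mathcal Lw\rangle\right\},\qquad s_c=\sup_{\ell>0}G(\ell).\tag{15}
$$

**Theorem 4.** *For every $\gamma\ge0$ one has $s_0\le s_c\le2s_0$. As $\delta\to0$ at fixed $s>0$, the ground states behave as follows.*

*(i) If $s<s_c$, they are compact: $\ell/L$ stays between positive constants.*

*(ii) If $s>s_c$, they are diffuse: $\ln(\ell/L)=[4(s-s_0)+o(1)]/\delta$.*

*(iii) Let $Q_0^{-2}<\gamma<2Q_0^2-1$, which includes $0.21\le\gamma\le8.7$. Then $s_c>s_0$. Fix $s_0<s_1<s_c<s_2$. For small $\delta$, the window $s_1\le s\le s_2$ contains exactly one size $L_c$ at which a compact and a diffuse ground state coexist, and*

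$$
\lambda_0L_c=\sqrt{\frac{1-N/N_*}{s_c}}\,[1+o(1)].\tag{16}
$$

*In this window all ground states are compact for $L>L_c$ and diffuse for $L<L_c$. At $L_c$ the ground-state energy has a kink, and the width jumps by the factor $\exp\{[4(s_c-s_0)+o(1)]/\delta\}$.*

The proof uses two lemmas. Both involve the matrix

$$
\Omega=\beta(r)\begin{pmatrix}0&-e^{-i\theta}\\e^{i\theta}&0\end{pmatrix},\qquad\beta=\frac{e^{-r^2}-e^{-\ell^2r^2}}{2\ell r}.
$$

For a constant spinor $\mathbf b$ it satisfies $D(\Omega\mathbf b)=\sigma\mathbf b$, where $\sigma=\Lambda_\ell-\ell^{-1}\Lambda_1$. As $\ell\to\infty$,

$$
\|\sigma\|^2=\frac\pi2+O(\ell^{-2}),\qquad\|\beta\|^2=\frac{\pi\ln\ell}{2\ell^2}+O(\ell^{-2}),\qquad\|\beta\|_4\to0.\tag{17}
$$

**Lemma 2.** *One has $G(\ell)\le2\min\{s_0,\ell^2\}$. Put $\bar t=\gamma$ for $\gamma\le1$ and $\bar t=2/(1+\gamma)$ for $\gamma>1$. Then, for large $\ell$,*

$$
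G(\ell)\ge s_0\left[1+(\bar tQ_0^2-1)\frac{\ln\ell}{\ell^2}\right]-\frac C{\ell^2}.\tag{18}
$$

*Proof.* By density it suffices to bound (15) for transverse $w=|U|\eta$ with $\eta\in C_c^\infty$. Since $\Theta\le1$ in the transverse directions and $(-\Delta+1-Q^2)Q=0$,

$$
\langle w,\mathcal Lw\rangle\ge\int|U|^2|\nabla\eta|^2,\qquad F(w)=\int\Lambda|U|^2\,{\rm Re}\,\chi^\dagger D\eta .
$$

We use $|D\eta|\le\sqrt2|\nabla\eta|$ and complete the square. The expression in braces in (15) is then at most $2\int\Lambda^2|U|^2$, which gives the upper bound.

For the lower bound take $\mathbf r_0=0$ and $w=-\Omega U(0)$. We have $|U-U(0)|\le Cr^2$, $|DU|\le Cr$ and $\beta\le e^{-r^2}/(2\ell r)$. Together with (17), these give

$$
F(w)=-N_*s_0+O(\ell^{-2}),\qquad\|\nabla w\|^2=N_*s_0+O(\ell^{-2}).
$$

For $\gamma\le1$, $\Omega\chi=\beta e^{i\theta}\chi^\perp$. For $\gamma>1$, $\Omega\chi=\beta(i\chi\sin\theta-\chi^\perp\cos\theta)$. In both cases $w$ is transverse, and the angular average of $\Theta$ along it is $\bar t$. Hence

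$$
\langle w,(1-Q^2\Theta)w\rangle=(1-\bar tQ_0^2)\,N_*s_0\,\ell^{-2}\ln\ell+O(\ell^{-2}),
$$

and (18) follows. ∎

Lemma 2 gives $s_0\le s_c\le2s_0$. It also gives $s_c>s_0$ when $\bar tQ_0^2>1$, which is the range of $\gamma$ in part (iii).

Next we define

$$
\Gamma[u]=\frac1{\varepsilon^2}\left(1-\frac{\|u\|^2q[u]}{N_*P[u]}\right),\qquad\tau=\frac{\varepsilon^2}4\ln\ell .
$$

Neither $\Gamma$ nor $\ell$ depends on the amplitude of $u$. For a state of norm $N$ we have the exact identity

$$
2E[u]=N\varepsilon^2\ell^{-2}\,(s-\Gamma[u]).\tag{19}
$$

**Lemma 3.** *Consider a sequence of states with $\varepsilon\to0$ and $\Gamma\ge0$.*

*(a) If $\ell$ is bounded, then $\Gamma\le G(\ell)+o(1)$.*

*(b) If $\ell\to\infty$ and $\tau\to\tau_\infty<1$, then $\Gamma\le s_0/(1-\tau_\infty)+o(1)$.*

*In both cases $\|\nabla u\|=(1+o(1))\|u\|/\ell$.*

*Conversely, for each $\ell_1>0$ there are sequences with $\ell\to\ell_1$ and with $\lim\Gamma$ arbitrarily close to $G(\ell_1)$. For each $\tau_1\in(0,1)$ there are sequences with $\tau\to\tau_1$ and $\Gamma\to s_0/(1-\tau_1)$.*

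*Proof.* We pass to subsequences freely. Take $\ell$ as the unit of length, and normalize the amplitude so that $\|u\|^2=P[u]=N_*$. Then $q[u]=N_*(1-\varepsilon^2\Gamma)\le N_*$.

*Step 1: the SO term.* In case (a), $\|\lambda\|_\infty=\varepsilon\ell\to0$. In case (b), use polar coordinates about the spot and put

$$
\varphi=(2\pi\ln\ell)^{-1/2}\min\{\ln\ell,\ \ln_+(1/r)\}.
$$

For $w\in H^1$ define

$$
\mathbf a=\int\nabla\varphi\cdot\nabla w=\sqrt{\frac{2\pi}{\ln\ell}}\left([w]_{1/\ell}-[w]_1\right),\qquad\mathbf b=\frac1{\|\sigma\|}\int\sigma\,Dw,\qquad\hat w=w-\varphi\,\mathbf a-\frac{\Omega\mathbf b}{\|\sigma\|}.
$$

The two subtracted terms have opposite parity, and $\|\nabla\varphi\|=1$. They are therefore mutually orthogonal projections for the Dirichlet form. Also, $\varphi$ and $\beta$ tend to zero in $L^2\cap L^4$. Thus

$$
\|\nabla w\|^2=\|\nabla\hat w\|^2+|\mathbf a|^2+|\mathbf b|^2,\qquad\|w-\hat w\|_p=o(1)\|\nabla w\|\quad(p=2,4).
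$$

By (5), $\lambda w=\sqrt\tau\,\sigma\mathbf a/\|\sigma\|$ up to an $L^2$ error $o(1)\|w\|_{H^1}$. Hence, uniformly in $w$,

$$
\langle\lambda w,Dw\rangle=\sqrt\tau\,{\rm Re}\,\mathbf a^\dagger\mathbf b+o(1)\|w\|_{H^1}^2.\tag{20}
$$

*Step 2: convergence to the Townes profile.* In case (b), applying (20) to $u$ gives

$$
N_*\ge q[u]\ge\|\nabla\hat u\|^2+(1-\sqrt\tau)(|\mathbf a|^2+|\mathbf b|^2)-o(1)\|u\|_{H^1}^2 .
$$

So $u$ is bounded in $H^1$. Inequality (3) for $\hat u$ gives $\|\nabla\hat u\|^2\ge N_*-o(1)$, and therefore $\|\nabla u\|^2\to N_*$. In case (a) this conclusion is immediate.

The sequence thus optimizes (3). By Lions' lemma [16], suitable translates have a nonzero weak limit. We split off this limit by the Brezis-Lieb lemma and apply (3) to both parts. The limit must then carry the full norm, so the convergence is strong in $H^1$.

Choose a translation and an element of $\mathcal G$ that minimize $\|u-U\|$. Their only effect on the energy functional is to move the center $\mathbf r_0$ of the spot. Then $u=U+\varepsilon w$ with $\varepsilon w\to0$ in $H^1$.

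By minimality, $w$ is orthogonal to $\partial_xU$, to $\partial_yU$, and to $Q\mathbf t$ for every $\mathbf t$ tangent to $\mathcal S$ at $\chi$. The equality $P[u]=P[U]$ gives $\langle Q^2U,w\rangle=o(1)\|w\|_{H^1}$.

We use two known spectral facts [15]. The operator $-\Delta+1-Q^2$ is nonnegative with kernel $\mathbb RQ$. The operator $-\Delta+1-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_xQ$ and $\partial_yQ$. The latter operator maps $Q$ to $-2Q^3$, so it is coercive on the orthogonal complement of $Q^3$ and of its kernel. Consequently $\langle w,\mathcal Lw\rangle\ge c\|w\|_{H^1}^2$. In case (b) the same bound holds for $\hat w$, up to $o(1)\|w\|_{H^1}^2$.

*Step 3: expansion.* Since $-\Delta U+U=2\mathcal N(U)$ and $\langle\lambda U,DU\rangle=0$,

$$
q[u]+\|u\|^2-P[u]=N_*+\varepsilon^2\mathcal X[w]+O(\|\varepsilon w\|_{H^1}^3),\qquad\mathcal X[w]=\langle w,\mathcal Lw\rangle+2F(w)+2\langle\lambda w,Dw\rangle.\tag{21}
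$$

Thus $-N_*\Gamma=\mathcal X[w]+o(1)\|w\|_{H^1}^2$.

In case (a), coercivity and $\Gamma\ge0$ bound $w$ in $H^1$. The component of $w$ along $\chi$ contributes at least $-o(1)$ to $\mathcal X$. The transverse part contributes at least $-N_*G(\ell)-o(1)$. This proves (a).

In case (b), $\|\Lambda(U-U(\mathbf r_0))\|\to0$ and $\|\Lambda\|_{4/3}\to0$. Hence $F(w)={\rm Re}\,\mathbf d^\dagger\mathbf b+o(1)\|w\|_{H^1}$, where $\mathbf d=\sqrt{\pi/2}\,U(\mathbf r_0)$. Therefore

$$
\mathcal X[w]=\langle\hat w,\mathcal L\hat w\rangle+|\mathbf a|^2+|\mathbf b|^2+2\,{\rm Re}(\sqrt\tau\,\mathbf a+\mathbf d)^\dagger\mathbf b+o(1)\left(1+\|w\|_{H^1}^2\right).
$$

The quadratic part is coercive, so $w$ is bounded. The terms in $\mathbf a$ and $\mathbf b$ have the minimum $-|\mathbf d|^2/(1-\tau)$, attained at

$$
\mathbf b=-\mathbf d/(1-\tau),\qquad\mathbf a=-\sqrt\tau\,\mathbf b.\tag{22}
$$

Since $|\mathbf d|^2\le N_*s_0$, this proves (b).

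*Step 4: trial states.* Take $u=U+\varepsilon w$. For the first converse statement, use the unit of length $\ell_1$ and a fixed pair $(\mathbf r_0,w)$ that nearly attains (15). For the second, use the unit $e^{4\tau_1/\varepsilon^2}$, with $\mathbf r_0=0$, $\hat w=0$ and the values (22).

In both cases $\|u\|^2$ and $P$ equal $N_*+o(\varepsilon)$, and by (21) so does $q$. The width is therefore $1+o(1)$ in the chosen unit. The identity

$$
\|u\|^2q/P=q+\|u\|^2-P+(\|u\|^2-P)(q-P)/P
$$

gives $-N_*\Gamma=\mathcal X[w]+o(1)$, as required. ∎

*Proof of Theorem 4.* Consider ground states along a sequence with $\delta\to0$ and $s\to s_\infty\in(0,\infty)$. Theorem 2 and (19) give $\Gamma>s$. From $q\ge-\kappa^2N$ and (4) we also have

$$
2E\ge-N\kappa^2-N\ell^{-2}.\tag{23}
$$

*The case $s_\infty<s_c$.* The first family of trial states gives $E\le-c\varepsilon^2$. By (7) and (23), $\ell\le C/\varepsilon$. If $\ell\to\infty$ along a subsequence, then $\tau\to0$ and Lemma 3(b) bounds $\Gamma$. Equation (19) then gives $E=o(\varepsilon^2)$, a contradiction. So $\ell$ is bounded above. It is bounded below because $s<\Gamma\le2\ell^2+o(1)$. This proves (i).

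*The case $s_\infty>s_0$.* Put $\tau_*=1-s_0/s_\infty$. For any $\tau_1\in(\tau_*,1)$, the second family gives $E\le-\exp[-(8\tau_1+o(1))/\varepsilon^2]$. Since $\kappa^2=O(e^{-8/\varepsilon^2})$, (23) implies $\limsup\tau\le\tau_*$.

Along any subsequence with $\ell\to\infty$, Lemma 3(b) and $\Gamma>s$ give the opposite inequality, so $\tau\to\tau_*$. By Lemma 3(a), a subsequence with bounded $\ell$ can occur only if $s_\infty\le s_c$. This proves (ii).

*Coexistence.* The dichotomy just obtained provides a constant $C$ with the following property. For small $\delta$ and $s\in[s_1,s_2]$, each ground state has either $\ell\le C$ (compact) or $\tau\ge\frac12(1-s_0/s_1)$ (diffuse). In the second case $\tau=1-s_0/s+o(1)$.

Fix such a $\delta$ and vary $\varepsilon$ over the window. If $\varepsilon_n\to\varepsilon$, ground states at $\varepsilon_n$ form a minimizing sequence at $\varepsilon$. By Theorem 2, the set of $\varepsilon$ admitting a compact ground state is closed, and so is the set admitting a diffuse one. These two sets cover the window, and both are nonempty by (i) and (ii). They therefore intersect.

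To order them, write $E=E_0-\varepsilon I$, where $I[u]=-\langle\Lambda_1u,Du\rangle$ and $E_0=(\|\nabla u\|^2-P)/2$. Comparing the energies of ground states at two values of $\varepsilon$ shows that $I$ is nondecreasing in $\varepsilon$.

For a compact ground state, (3) gives $\varepsilon I>E_0\ge\delta N/(2\ell^2)$, so $I\ge c\sqrt\delta$. For a diffuse one, $I\le\|u\|\|\nabla u\|\le C/\ell$, which is exponentially small. Hence no diffuse ground state occurs at a larger $\varepsilon$ than a compact one, and the two sets meet at exactly one point.

At that point the concave function $\min E$ of $\varepsilon$ has two supporting lines with different slopes, so it has a kink. The two cases above force the corresponding value of $s$ to tend to $s_c$. This gives (16) and the size of the jump. ∎

For comparison with Ref. [4], the bounds on $s_c$ place the leading term of (16) between $0.33$ and $0.48$ at $N=5$, $\gamma=1$. This interval contains the reported value $L_{\rm cr}\approx0.4$. At $\varepsilon=0.4$, the leading term of (7) gives a linear decay length of order $10^{10}L$. This suggests that the threshold seen numerically at $N=5$ marks the passage to states too wide for the computational domain. The comparison is only indicative, because both formulas are asymptotic.

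### C. Stability of the solitons

**Theorem 5.** *For every $L>0$, $\gamma\ge0$ and $0<N<N_*$, the set of ground states is orbitally stable. That is, $H^2$ initial data sufficiently close to it in $H^1$ generate global solutions that remain as close to it as desired. No symmetry of the perturbation is assumed. At $L=L_c$, the compact and the diffuse ground states form two separately stable sets.*

*Proof.* The operator $h$ is self-adjoint on $H^2$, and $\mathcal N$ is locally Lipschitz on this space. So (1) has local solutions that conserve $N$ and $E$. For norms below $N_*$, the first estimate in the proof of Theorem 2 bounds them in $H^1$.

The Brezis-Gallouet inequality [18] then gives $\|\phi\|_\infty^2\le C\ln(2+\|\phi\|_{H^2})$. Since $\|\mathcal N(\phi)\|_{H^2}\le C\|\phi\|_\infty^2\|\phi\|_{H^2}$, Gronwall's lemma shows that the solutions are global.

We now follow Cazenave and Lions [19]. If stability failed, there would be solutions $\phi_n$ whose initial data approach the set of ground states, and times $t_n$ at which they lie a fixed distance from it. By the conservation laws, the functions $\phi_n(t_n)$, renormalized to norm $N$, would form a minimizing sequence. This contradicts Theorem 2.

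At $L_c$ the two families are disjoint and compact in the $H^1$ topology. A solution that is continuous in time and stays near their union cannot pass from one to the other. ∎

By Theorem 3, at small $L$ the stable set consists of SVs for $\gamma<1$ and of MMs for $\gamma>1$, up to symmetries. At $\gamma=1$ it consists of the families $z_1u+z_2\mathsf Tu$ built on SVs $u$, which contain both types.

## V. Conclusion

A Gaussian spot of Rashba coupling holds stable 2D solitons however small it is, so the minimum confinement size sought in Ref. [4] is zero. At small $L$ the ground states are SVs or MMs, with the switch exactly at $\gamma=1$, and their scale is given by (7). Near the collapse threshold, and for $Q_0^{-2}<\gamma<2Q_0^2-1$, there is a true critical size (16), at which the width jumps by an exponentially large factor.

The smallness conditions in Theorems 1, 3 and 4 are not explicit, and stability is proved for sets of ground states, without a uniqueness statement. We have also not determined the symmetry type of the ground states in the joint limit of Theorem 4. A natural next problem is to follow the line $L_c(N)$ to smaller norms and find whether it ends at a critical point.
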